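\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\allowdisplaybreaks
\begin{document}

\title{\Large\bf Second-Order QED Radiative Corrections to Asymmetries of
Elastic $ep$-scattering in Hadronic Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The model independent QED correction of order $\alpha^2$ to the cross section,
beam--target asymmetries and recoil polarizations in elastic $ep$-scattering is
obtained for kinematics reconstructed from the recoil proton, with an arbitrary
cut on inelasticity. Photons and $e^+e^-$ pairs are included, and all terms that
survive at small electron mass are kept. The new element is the two-loop
helicity distribution of the electron, which is calculated analytically. Its
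first moment reproduces the known two-loop axial charge.
\end{abstract}

\section{Introduction}

Polarization measurements in elastic electron--proton scattering are a main
source of information on the proton form factors \cite{Jones}. In many of them
the kinematics is fixed by the recoil proton alone. This reconstruction in
hadronic variables is convenient for radiative corrections (RC), since radiation
by the electron does not shift the argument of the form factors. Afanasev,
Akushevich, Ilyichev and Merenkov \cite{AAIM} (see also \cite{AAM}) used this to
obtain analytical first-order RC to the cross section and to the polarization
observables.

In this paper the same observables are calculated to second order. We consider
\begin{equation}\label{process}
\vec e\,(k_1)+p(p_1)\to Y+p(p_2),\qquad Y=e,\ e\gamma,\ e\gamma\gamma,\ ee^+e^-,
\end{equation}
where the beam is polarized longitudinally, $Y$ is not observed, and either the
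target is polarized or the recoil polarization is measured. With
$a=\alpha/2\pi$, $L=\ln(Q^2/m^2)$ and $m$ the electron mass, each part of the
cross section has the form
\begin{equation}\label{expansion}
\sigma=\sigma^b\left[1+a(A_1L+B_1)+a^2(A_2L^2+B_2L+C_2)+\dots\right].
\end{equation}
Ref.~\cite{AAIM} gives $A_1$ and $B_1$. We obtain $A_2$, $B_2$ and $C_2$.

Earlier work beyond the first order is of three kinds. For polarized scattering
the leading and part of the next-to-leading logarithms were summed in
\cite{SF}. For unpolarized scattering in hadronic variables the second-order
logarithms were studied in \cite{Blu,FG}. We follow Fadin and Gerasimov \cite{FG}
in treating (\ref{process}) as deep inelastic scattering off the electron.
Finally, there are numerical second-order calculations of the unpolarized cross
section and of the parity-violating asymmetry \cite{BS,McMule}.

The coefficient $C_2$ requires the two-loop distributions of leptons in a massive
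electron. The unpolarized ones are known \cite{BDN,SCET,FS}. We are not aware of
a calculation of the polarized ones; the two-loop polarized matrix elements of
\cite{Buza} have massless external particles. Most of Section 3 is devoted to
this calculation. Section 4 contains its checks and compact formulae for a tight
cut.

As in \cite{AAIM}, two-photon exchange and radiation by the proton are not
considered. Particles heavier than the electron are kept only in the vacuum
polarization of the exchanged photon. Terms that vanish as $m\to0$ at fixed
$Q^2$ and fixed cut are dropped.

\section{The Born cross section and kinematics}

Let $M$ be the proton mass, $q=p_1-p_2$, $Q^2=-q^2$, $S=2k_1p_1$ and
$\tau=Q^2/4M^2$. The inelasticity is $u=(k_1+q)^2-m^2$, and we use
\begin{equation}
x=\frac{Q^2}{Q^2+u},\qquad
\nu=\frac{2xS-Q^2}{\sqrt{\lambda_M}},\qquad \lambda_M=Q^2(Q^2+4M^2).
\end{equation}
The physical region is $x\le1$, $\nu\ge1$. The cut $u<u_m$ means $x>x_m$.

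Summed over $Y$, the leptonic tensor depends only on $k_1$, $q$ and the beam
spin. With $K=xk_1+q/2$ and $\tilde g^{\mu\nu}=g^{\mu\nu}+q^\mu q^\nu/Q^2$ it is
\begin{equation}
L^{\mu\nu}=\cF_T\,(4K^\mu K^\nu-Q^2\tilde g^{\mu\nu})+4\cF_L\,K^\mu K^\nu
+2i\,\cG\,\varepsilon^{\mu\nu\rho\sigma}K_\rho q_\sigma .
\end{equation}
Here $\cF_T=2F_1$, $\cF_L=F_2/x-2F_1$ and $\cG=2g_1$ are structure functions of
the electron. The function $g_2$ enters with a factor $m^2$ and is dropped. At
the Born level $\cF_T=\cG=\delta(1-x)$ and $\cF_L=0$.

The structures multiplying $\cF_T$ and $\cG$ form the Born tensor of an electron
with momentum $xk_1$. Their contractions with the proton tensor are therefore
the Born ones \cite{AR} with $S\to xS$. The term with $\cF_L$ is contracted with
the unpolarized proton tensor
\[
-Q^2G_M^2\tilde g^{\mu\nu}
+\frac{G_E^2+\tau G_M^2}{1+\tau}(p_1+p_2)^\mu(p_1+p_2)^\nu .
\]
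This gives
\begin{align}
\frac{d\sigma_u}{dx\,dQ^2}&={\cal N}\Big\{\cF_T\big[(\nu^2-1)G_E^2+(\nu^2+1)\tau G_M^2\big]
+\cF_L\big[\nu^2G_E^2+(\nu^2-1)\tau G_M^2\big]\Big\},\nonumber\\
\frac{d\sigma_\parallel}{dx\,dQ^2}&=2{\cal N}\,\cG\,\nu\,\tau G_M^2,\qquad
\frac{d\sigma_\perp}{dx\,dQ^2}=-2{\cal N}\,\cG\sqrt{\tau(\nu^2-1)}\,G_EG_M,
\label{xs}
\end{align}
where ${\cal N}=4\pi\alpha^2M^2/(x^2S^2Q^2)$. The parts $\sigma_\parallel$ and
$\sigma_\perp$ refer to recoil polarization along $\vec q$ and perpendicular to
it in the plane of $\vec k_1$ and $\vec q$. For a polarized target they differ at
most in sign. Vacuum polarization of the exchanged photon multiplies all three
parts by the same factor. It cancels in asymmetries and is not written.

\section{Radiative corrections}

\subsection{Separation of the mass dependence}

We use the standard mass factorization \cite{BNB,BDN}. For $m\to0$,
\begin{equation}\label{fact}
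\cF_i=C_i\otimes(f_e+f_{\bar e})+C_{i\gamma}\otimes f_\gamma,\qquad
\cG=\Delta C\otimes(\Delta f_e+\Delta f_{\bar e})+\Delta C_\gamma\otimes\Delta f_\gamma ,
\end{equation}
where $i=T,L$ and $(f\otimes g)(x)=\int_x^1dv\,f(v)g(x/v)/v$. All quantities are
taken in the $\overline{\rm MS}$ scheme at the scale $\mu=Q$. Two sets of
published results are used.
\begin{itemize}
\item The massless coefficient functions through two loops, from \cite{C2} for
$F_2$ and $F_L$ and from \cite{Cg1} for $g_1$. In QED one sets $C_F=1$, $C_A=0$,
$T_Fn_f=1$. We denote by $c_i^{(n)}$ and $\Delta c^{(n)}$ the coefficients of
$[\alpha(\mu)/2\pi]^n$, with $c_T=c_2-c_L$ and with pure singlet terms included.
\item The unpolarized distributions $f_e$, $f_{\bar e}$, $f_\gamma$ through two
loops \cite{BDN,SCET}, collected in Appendix C.1 of \cite{FS}. We denote by
$f^{(n)}$ the coefficients of $a^n$, where $a$ contains the on-shell charge and
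$\alpha(Q)=\alpha\,(1+\frac23aL+\dots)$.
\end{itemize}
With $y=1-x$ and $X=\ln x$, the first-order functions of the lepton channel are
\begin{align}
f^{(1)}&=\Big[\frac{1+x^2}{y}(L-1-2\ln y)\Big]_+,\qquad
c_L^{(1)}=2x,\qquad c_T^{(1)}=\Delta c^{(1)}+y,\nonumber\\
\Delta c^{(1)}&=(1+x^2)\Big[\frac{\ln y}{y}\Big]_+-\frac32\Big[\frac1y\Big]_+
-\frac{1+x^2}{y}X+2+x-\Big(\frac92+2\zeta_2\Big)\delta(y).
\end{align}

It remains to find $\Delta f_e+\Delta f_{\bar e}$. The distributions are squared
amplitudes $\langle Y'|\hat n\,W^\dagger\psi(0)|k_1\rangle$ summed over $Y'$,
where $n^2=0$, $nk_1=1$ and $W$ is a Wilson line along $n$ \cite{CS}. Let the
beam have positive helicity, denoted by $\up$.

If the operator is attached to the open electron line, an anticommuting
$\gamma_5$ is used. Let $\chi_e$ and $\chi_{\bar e}$ be the parts of $f_e$ and
$f_{\bar e}$ in which the field has the opposite chirality $\dn$. They count
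electrons of negative and positrons of positive helicity. If the operator is
attached to a closed loop, we get a singlet term $a^2\Delta f_S$; its unpolarized
counterpart cancels in $f_e-f_{\bar e}$. Hence
\begin{equation}\label{decomp}
\Delta f_e+\Delta f_{\bar e}=f_e-f_{\bar e}-2(\chi_e-\chi_{\bar e})+a^2\Delta f_S .
\end{equation}
At first order $\chi_e=a\phi_1$, where $\phi_1=y$ is the known helicity-flip
probability \cite{LN}. At second order we write
\begin{equation}\label{chi}
\chi_e=a\phi_1+a^2\big[\phi_1\otimes(f^{(1)}-\phi_1)+\phi_{2\gamma}+\phi_{1\gamma}
+\phi_V+\phi_e\big],\qquad \chi_{\bar e}=a^2\phi_{\bar e}.
\end{equation}
The functions $\phi_{2\gamma}$ and $\phi_{1\gamma}$ come from the states
$Y'=\gamma\gamma$ and $Y'=\gamma$, and $\phi_V$, $\phi_e$, $\phi_{\bar e}$ from
pair production.

The convolution in (\ref{chi}) describes a flip followed by radiation without a
flip. We subtract it from the bare diagrams in $4-2\epsilon$ dimensions, and the
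remainder turns out to be finite. Since the bare $\phi_1$ is finite as well,
renormalization only replaces the bare $f^{(1)}$ by the $\overline{\rm MS}$ one.

\subsection{Vertices and integrals}

From now on $m=1$. Tree amplitudes are calculated in the gauge $nA=0$ with the
light-cone rules \cite{LB}. For a particle with momentum fraction $x_a$, let
$\omega_a$ be its complex transverse momentum divided by $x_a$. Put
$\rho_a=1/x_a$ for an electron and $\rho_a=-1/x_a$ for a positron. In the basis
$(\up,\dn)$ the vertices of a line $a\to b$ with a transverse photon $K$ are
\begin{equation}\label{V}
V^+_{ba}=\begin{pmatrix}\omega_a-\omega_K&\rho_b-\rho_a\\0&\omega_b-\omega_K\end{pmatrix},
\qquad
V^-_{ba}=\begin{pmatrix}\bar\omega_b-\bar\omega_K&0\\ \rho_a-\rho_b&\bar\omega_a-\bar\omega_K\end{pmatrix}.
\end{equation}
Every intermediate state, including the last, gives a denominator
${\cal E}=\sum(p_{\perp i}^2+m_i^2)/x_i-1$. A photon with fraction $\xi$ and
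transverse momentum $\xi\kappa$ has the weight $a\,\xi\,d\xi\,d^2\kappa/\pi$. For
one photon the flip amplitude is $1/d$ with $d=1+|\kappa|^2$, which gives
$\phi_1=y$.

For two unobserved particles with fractions $\xi+\eta=y$ we define
\begin{gather}
w=1-\xi,\quad w'=1-\eta,\quad s=1+x,\quad d_i=1+|\kappa_i|^2,\nonumber\\
D=\xi d_1+\eta d_2-\xi\eta|\kappa_1-\kappa_2|^2,\\
\ell_1=\ln\frac{yw}{x\xi},\quad \ell_2=\ln\frac{yw'}{x\eta},\quad
\ell_0=\ln\frac{ww'}{x},\quad \ell_3=\ln\frac{yw}{\eta}.\nonumber
\end{gather}
All interference terms have a numerator
$N=n_1|\kappa_1|^2+n_2|\kappa_2|^2+n_0\,{\rm Re}\,\kappa_1\bar\kappa_2+n_c$ and
reduce to one integral,
\begin{align}
\langle N\rangle&\equiv\xi^2\eta^2\!\int\!\frac{d^2\kappa_1d^2\kappa_2}{\pi^2}
\frac{N}{d_1d_2D^2}\nonumber\\
&=\Big(n_2+\frac{n_0}2\Big)\xi^2\ell_1+\Big(n_1+\frac{n_0}2\Big)\eta^2\ell_2
-\frac{n_0}2\ell_0-(n_1+n_2+n_0-n_c)J,\label{master}\\
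J&=\tfrac16\big[\xi^2(3-2\xi)\ell_1+\eta^2(3-2\eta)\ell_2-\ell_0-2\xi\eta\big].\nonumber
\end{align}

To derive it, express $N$ through $d_1$, $d_2$, $D$ and $1$. The integrals of
$1/(d_1D^2)$ and $1/(d_2D^2)$ are elementary and equal $\ell_1/\eta^2$ and
$\ell_2/\xi^2$. For the other two take Feynman parameters in the ratio
$\alpha_1:\alpha_2:1$ for $d_1$, $d_2$, $D$. The variables
$B_1=\xi\eta/(\alpha_1+\xi)$ and $B_2=\xi\eta/(\alpha_2+\eta)$ then give, with
$B=B_1+B_2$,
\begin{align*}
\xi\eta\int\frac{d^2\kappa_1d^2\kappa_2}{\pi^2d_1d_2D}
&=\int_0^\eta\!\!\int_0^\xi\frac{dB_2\,dB_1}{B(1-B)}=\xi\ell_1+\eta\ell_2-\ell_0,\\
\langle1\rangle&=\int_0^\eta\!\!\int_0^\xi\frac{B_1B_2\,dB_2\,dB_1}{B^2(1-B)}=J .
\end{align*}
If $D=Ad_1+A'd_2+2C(1+{\rm Re}\,\kappa_1\bar\kappa_2)$, the arguments of
$\ell_1,\ell_2,\ell_0$ are $A'(A+A'+2C)$, $A(A+A'+2C)$ and $AA'$, each divided by
$AA'-C^2$. They stay positive as long as $D$ is positive definite. So
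(\ref{master}) continues analytically to all such $D$.

The remaining integrals over $0<\xi<y$ follow by integration by parts. Singular
ones are cut at $\xi,\eta>\xi_0\to0$. We set $T=\ln(y/\xi_0)$ and
\[
H=\Li(y)+\tfrac12X^2,\qquad S_2=\tfrac12X^2-2X\ln s-2\Li(-x)-\zeta_2 .
\]
The integrals of a weight times a logarithm are
\begin{equation}\label{table}
\begin{array}{c|ccc}
\text{weight}&\ell_1&\ell_0&\ell_3\\ \hline
1&-X&&-xX\\
w&(y-X)/2&&\\
1/w&H&S_2&\Li(y)\\
1/w^2&y/x&y/x+2X/s&y/x\\
1/w'&S_2+H+X^2/2&&\\
1/w'^2&-2X/(xs)&&\\
1/\xi&T^2/2-XT-\Li(y)&X^2/2&\\
1/\xi^2&&(y+yT+sX)/x&\\
1/\eta&H+\zeta_2&&T^2/2+XT+H\\
1/\eta^2&(1+T+X)/(xy)&&
\end{array}
\end{equation}
Those with $\ell_2$ follow from $\xi\leftrightarrow\eta$.

\subsection{Emission of two photons}

Instantaneous electron exchange conserves chirality, so only the vertices
(\ref{V}) contribute to the flip. The denominators are $\xi d_1/w$ or
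$\eta d_2/w'$, and $D/x$. Up to complex conjugation, the amplitudes for opposite
and for equal photon helicities are
\begin{equation}
A_{+-}=\frac1D\Big[\frac{b_1}{d_1}+\frac{\xi\kappa_2}{\eta d_2}\Big],\qquad
A_{++}=\frac1D\Big[\frac{1}{d_1}\Big(\frac{xb_1}{w}+\frac{\eta\kappa_1}{\xi w}\Big)
+(1\leftrightarrow2)\Big],
\end{equation}
where $b_1=w\kappa_2+\xi\kappa_1$, and $1\leftrightarrow2$ includes
$\xi\leftrightarrow\eta$. The amplitude $A_{--}$ vanishes. We have to integrate
$\xi\eta\,(|A_{+-}|^2+\frac12|A_{++}|^2)$.

In the squared terms, label the photons so that the denominator is $d_1^2D^2$,
and write $D=(\eta|b_1|^2+R)/w$ with $R=x\xi d_1+\eta$. With a cutoff $\Lambda$ on
the transverse momentum of photon 2,
\[
\int\frac{d^2\kappa_2}{\pi D^2}=\frac1{\eta R},\qquad
\int\frac{d^2\kappa_2\,|b_1|^2}{\pi D^2}
=\frac1{\eta^2}\Big[\ln\frac{w^2\Lambda^2}{\eta R}-1\Big].
\]
With the same cutoff, the convolution in (\ref{chi}) has the integrand
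$(\xi/\eta)(1+x^2/w^2)[\ln(w^2\Lambda^2/\eta^2)-1]$. The two have the same
ultraviolet limit in any dimension, so their difference does not depend on the
regulator. After the $\kappa_1$ integration it is
\[
-\frac\xi\eta\Big(1+\frac{x^2}{w^2}\Big)\Big(\ell_3+\frac{x\xi}{\eta}\ell_1\Big)
+\Big(1+\frac1{w^2}\Big)\frac{yw\ell_1-\eta}{\xi}.
\]
The symmetrized cross terms give $\langle N\rangle/(\xi\eta)$ with $n_c=0$ and
\[
n_1=\frac{xy+\eta w'}{\xi}-x^2,\qquad n_2=\frac{xy+\xi w}{\eta}-x^2,\qquad
n_0=2x^2-3y+\frac{2y^3}{\xi\eta}.
\]
Using $\xi\leftrightarrow\eta$ under the integral, we bring the sum to the form
\begin{align}
&\Big[\frac{4y^3}{3\eta^2}+\frac{y^2}{3\eta}+\frac{2y}\xi-\frac yw-\frac x{w^2}
+\frac{2w-5+y}3\Big]\ell_1
+\Big[\frac{2/3-2x^2-y}{y\xi}+\frac{2/3-2y}{\xi^2}\Big]\ell_0\nonumber\\
&-\Big[\frac{2y}\eta-1-\frac yw-\frac x{w^2}\Big]\ell_3
-\frac\eta\xi\Big(1+\frac1{w^2}\Big)+\frac23\Big(\frac{y^2}{\xi\eta}-1\Big).
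\label{W}
\end{align}

A photon with fraction below $\xi_0$ is described by the eikonal factor
$2\Gamma(\epsilon)(1-\epsilon)\eta^{-1-2\epsilon}d\eta$. In the exact expression
this factor is integrated up to $\xi_0$. In the convolution it is integrated up
to $\xi_0/x$, because there the fraction refers to the electron after the flip.
The difference is the bare $\phi_1$ times
\begin{equation}\label{soft}
\Gamma(1+\epsilon)\Big[\frac{2X}\epsilon-2X+2X^2-4X\ln\xi_0\Big].
\end{equation}
The pole cancels against the loop correction below. Adding the finite part of
(\ref{soft}) to the integral of (\ref{W}), we find that $\xi_0$ drops out:
\begin{align}
\phi_{2\gamma}={}&\frac{7y}3+\frac{5-11y}3X-4yX\ln y
+\Big(\frac{y^2}6-\frac y2+\frac32-\frac2{3y}\Big)X^2\nonumber\\
&+\Big(\frac{y^2}3-4y\Big)\Li(y)+\frac{y^2}3\zeta_2 .\label{p2g}
\end{align}

\subsection{Loop correction to the emission of one photon}

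The virtual photon is taken in the Feynman gauge. The real one has momentum $k$
and polarization $e$, with $ne=0$, and $t=2k_1k=yd$. Let $U$ be the spinor of the
beam electron. Interference with the tree amplitude selects the structure
$\hat n\hat e_\perp U$, averaged over the azimuth of $k$. In units of this
structure, the flip parts of $\hat n\,\Gamma\,U$ and of
$\hat n(\hat k_1-\hat k+1)\Gamma\,U$ are
\begin{equation}\label{flip}
\begin{array}{c|cccc}
\Gamma&k_1e&\hat e&\hat k\hat e&(k_1e)\hat k\\ \hline
\hat n\,\Gamma\,U&0&1&-y&(t-y)/2\\
\hat n(\hat k_1-\hat k+1)\Gamma\,U&(y-t)/2&y&-y&0
\end{array}
\end{equation}

There are four diagrams. We give their ratios to the tree amplitude in units of
$\frac12a\,\Gamma(1+\epsilon)$. The Feynman parameters $z$ and $v$ run from 0 to
1, with $\bar z=1-z$ and $E_v=z(z+\bar zvt)$.

The virtual photon can connect the Wilson line with the electron after or before
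the emission. In the second case the flip part of the numerator is simply $2y$.
The two ratios are
\[
r_1=-\frac2\epsilon\int dz\,\frac{\bar z}{z}E_1^{-\epsilon},\qquad
r_2=-2t\int\frac{dz\,dv}{1-vy}\,E_v^{-1-\epsilon}.
\]
The self-energy, with the mass subtracted on shell, is
$\Sigma_1(\hat k_1-\hat k-1)+\Sigma_0$. It gives
$r_3=\Sigma_1-2\Sigma_0/t+\Sigma_0/y$, where
\[
\Sigma_1=-\frac{2-2\epsilon}\epsilon\int dz\,\bar z\,E_1^{-\epsilon},\qquad
\Sigma_0=-2\int dz\,(1+z)\ln\frac{E_1}{z^2}.
\]
In the vertex diagram, the part of the numerator free of the loop momentum is,
acting on $U$,
\[
(8\bar z-4\bar z^2)k_1e+2[\bar z^2-1-\bar z(1-zv)t]\hat e-2\bar z\hat k\hat e
+4\bar z(1-zv)(k_1e)\hat k .
\]
With (\ref{flip}) this leads to
\[
r_4=\int z\,dz\,dv\Big\{\frac{2-4\epsilon}\epsilon E_v^{-\epsilon}
+\frac{2(1-z^2)t/y-4+6z+2\bar z(1-zv)t}{E_v}\Big\}.
\]

In $r_2$ the $z$ integral equals
$-(vt)^{-1-2\epsilon}(1+2\zeta_2\epsilon^2)/\epsilon+O(\epsilon)$. In $r_4$ the
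term with $1/y$ equals $-\Sigma_0/y$ and cancels the one in $r_3$. With
$\Psi=\Li(1-t)-\zeta_2$ we get
\begin{align}
r_1+r_2&=\frac1{\epsilon^2}+\frac2\epsilon+4-\frac{2X}\epsilon
+4X\ln t+4\Li(y)+2\Psi+\frac{2t\ln t}{1-t},\nonumber\\
r_3+r_4&=-1+2\ln t-\frac{2\Psi}t .\label{r}
\end{align}
The first three terms are the Wilson line correction without radiation, that is,
$r_1$ at $t=0$. Together with the wave function renormalization they form the
virtual part of the convolution in (\ref{chi}). The term $-2X/\epsilon$ cancels
the pole in (\ref{soft}). The rest is integrated with the tree weight
$y^2dt/t^2$ over $t>y$:
\begin{align}
\phi_{1\gamma}={}&4yX(1+\ln y)+4y\Li(y)+y\ln y+(1-2y)[\zeta_2-\Li(x)]\nonumber\\
&-3y^2\big[\zeta_2+\tfrac12\ln^2y+\Li(x)\big].\label{p1g}
\end{align}
Vacuum polarization on the real photon is absorbed by the on-shell charge.

\subsection{Pair production}

Label the two electrons by 1 and 2, the positron by 3 and the beam by 0. The
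diagram with the lines $0\to1$ and $3\to2$ is
\begin{equation}
{\cal M}_1=\frac{V^+_{10}V^-_{23}+V^-_{10}V^+_{23}}{K_1^2}+\frac{2}{(1-x_1)^2},
\end{equation}
where the last term conserves the chirality of both lines. If particle 1 is the
one taken by the operator, $K_1^2$ is the squared mass of the pair 23. Otherwise
it is the squared momentum transfer $0\to1$. The diagram ${\cal M}_2$ follows from
$1\leftrightarrow2$. The distribution is the integral of
$a^2|{\cal M}_1-{\cal M}_2|^2/{\cal E}^2$ over one momentum fraction and two
transverse momenta, each with the measure $d^2p_\perp/\pi$. For the positron
distribution there is a further factor $\frac12$.

With $\omega_{23}=\omega_2-\omega_3$, the values of $K_1^2{\cal M}_1$ that we need,
for given chiralities of the lines $1,2,3$, are
\begin{gather}
\dn\up\up:\ \frac{x_2\omega_{23}}{x_1},\qquad
\dn\dn\dn:\ -\frac{x_3\omega_{23}}{x_1},\qquad
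\dn\up\dn:\ -\frac{(1-x_1)^2}{x_1x_2x_3},\qquad \dn\dn\up:\ 0,\nonumber\\
\up\dn\up:\ -\frac{x_1\omega_1}{x_2x_3},\qquad
\up\up\dn:\ \frac{\bar\omega_1}{x_2x_3},\qquad
\up\dn\dn:\ \frac{x_3\bar\omega_1\omega_{23}-x_1x_2\omega_1\bar\omega_{23}+2K_1^2}{(1-x_1)^2}.
\label{hel}
\end{gather}

\paragraph{Timelike photon.} Let $x_1=x$. The square $|{\cal M}_1|^2$ describes
emission of a photon of mass $\lambda$, for which the flip probability is
$y^3/(y^2+x\lambda^2)$. The spectral integral gives
\begin{align}
\phi_V&=\frac23\int_4^\infty\frac{d\lambda^2}{\lambda^2}\Big(1+\frac2{\lambda^2}\Big)
\sqrt{1-\frac4{\lambda^2}}\;\frac{y^3}{y^2+x\lambda^2}\nonumber\\
&=\frac23\Big[\frac{4x}y-\frac{5y}3-s\Big(1-\frac{2x}{y^2}\Big)X\Big].\label{pV}
\end{align}

\paragraph{Interference in the electron distribution.} Put $x_1=x$, $x_2=\xi$,
$x_3=\eta$, $\omega_{23}=y\kappa_1/(\xi\eta)$ and $\omega_2=w\kappa_2/\xi$. Then
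\[
K_1^2=\frac{y^2d_1}{\xi\eta},\qquad K_2^2=-\frac{w^2d_2}\xi,\qquad
{\cal E}=\frac{yw}{x\eta}D',
\]
where the prime denotes the replacement $(\xi,\eta)\to(1/\xi,-\eta/\xi)$. The
form $D'$ is positive definite, and the replacement turns
$(\ell_1,\ell_2,\ell_0)$ into $(\ell_0,\ell_2,\ell_1)$. Summing over the states
with chirality $\dn$ on line 1, we find
$\phi_e=-2\int d\xi\,(\xi/\eta)\langle N\rangle'$. The coefficients, to which the
replacement is not applied, are
\[
n_1=-\frac{\eta^2}w,\qquad n_2=-\frac{\eta y}w,\qquad
n_0=\frac{\eta(2y-3\xi w)}{w^2},\qquad n_c=-\frac{2x\xi\eta}{w^2}.
\]
Here $n_1+n_2+n_0-n_c=2\eta\xi^2/w^2$. Eqs.~(\ref{master}) and (\ref{table}) give
\begin{align}
\phi_e={}&-2\int_0^yd\xi\Big\{\Big[\frac{2/3-x}{w^2}-\frac1{2w}\Big]\ell_0
+\Big[\frac{1/3-y}{w^2}+\frac{y+1/2}w-2+\frac{7w}6\Big]\ell_1\nonumber\\
&\qquad\qquad+\Big[\frac{x^2}{2w}-\frac{x^3}{3w^2}-\frac w6\Big]\ell_2
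-\frac{2\xi\eta}{3w^2}\Big\}\nonumber\\
={}&(1-x^2)S_2-(3-2x+x^2)\Li(y)-\frac{3-2x+2x^2}2X^2\nonumber\\
&+\Big(1-3x-\frac8s\Big)X-4y .\label{pe}
\end{align}

\paragraph{Interference in the positron distribution.} Put $x_3=x$, $x_2=\xi$,
$x_1=\eta$, $\omega_1=w'\kappa_1/\eta$ and $\omega_2=w\kappa_2/\xi$. Then
\[
K_1^2=-\frac{w'^2d_1}\eta,\qquad K_2^2=-\frac{w^2d_2}\xi,\qquad
{\cal E}=\frac{ww'}{x\xi\eta}D .
\]
Summing over the states with chirality $\dn$ on line 3, we find
$\phi_{\bar e}=-\int d\xi\,\langle N\rangle/(\xi\eta)$, where
\begin{gather*}
n_1=\xi\Big(\frac{x^2}w+\frac w{w'}\Big),\qquad
n_2=\eta\Big(\frac{x^2}{w'}+\frac{w'}w\Big),\qquad
n_c=2x\Big(\frac\xi{w'^2}+\frac\eta{w^2}\Big),\\
n_0=\xi\eta\Big(\frac{2s}{w^2}+\frac{2s}{w'^2}+\frac{2x^2+s}{ww'}\Big).
\end{gather*}
Here $n_1+n_2+n_0-n_c=2\xi\eta Z$ with $Z=1/w^2+1/w'^2+1/(ww')$. Using
$\xi\leftrightarrow\eta$ again,
\begin{align}
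\phi_{\bar e}={}&-\int_0^yd\xi\Big\{\Big[\frac{2x+4/3}{w^2}
+\Big(\frac4{3s}-3\Big)\frac1w+\frac{2x^3}{3w'^2}
-\Big(x^2+\frac{4x^3}{3s}\Big)\frac1{w'}+\frac{2w-s}3\Big]\ell_1\nonumber\\
&\qquad\qquad+\Big[\frac{2/3-2s}{w^2}+\frac{2/3-2x^2-s}{sw}\Big]\ell_0
+\frac23\xi\eta Z\Big\}\nonumber\\
={}&\frac{1+2x+7x^2}3S_2+\Big(\frac{13-4x+7x^2}3-\frac8{3s}\Big)\Li(y)\nonumber\\
&+\Big(\frac{17-8x+14x^2}6-\frac2s\Big)X^2
+\Big(8+7x+\frac4s\Big)\frac X3+\frac{5y}3 .\label{pp}
\end{align}

\paragraph{Singlet term.} This is the square of the diagram with a spacelike
photon, which is the same for electrons and positrons. Let the photon have the
fraction $v$ and transverse momentum $v\kappa$, and define
\begin{gather*}
z=x/v,\quad \bar v=1-v,\quad \bar z=1-z,\quad c=z\bar zv^2/\bar v,\\
\ell=\ln(1+1/c),\quad P=2z-1,\quad P_\gamma=2-v .
\end{gather*}
We use the 't~Hooft--Veltman $\gamma_5$. Let $l$ be the transverse momentum of
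the lepton relative to the photon. After averaging over the direction of $l$,
only transverse photons contribute to the helicity distribution.

Split $\kappa$ and $l$ into two-dimensional parts $\kappa_\perp$, $l_\perp$ and
extra-dimensional parts $\tilde\kappa$, $\tilde l$. The latter enter the vertices
in the same way as the mass. The helicity-weighted kernels for emission and for
conversion of the photon are
\[
\frac{P_\gamma\kappa_\perp^2+v(\tilde\kappa^2+1)}{d^2},\qquad
\frac{Pl_\perp^2+\tilde l^2+1}{(l^2+1+cd)^2}.
\]
The first kernel alone gives the bare photon distribution
$P_\gamma e^{\gamma_E\epsilon}\Gamma(\epsilon)(\mu^2/v^2)^\epsilon$. Thus
$\Delta f_\gamma^{(1)}(v)=P_\gamma\lambda_0$ with $\lambda_0=L-2\ln v$, as in
\cite{HSV}. Integrating the product of the kernels over $l$, we get
\begin{align}
\Delta f_S^{\rm bare}={}&2e^{2\gamma_E\epsilon}\mu^{4\epsilon}\Gamma(\epsilon)
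\int_x^1\frac{dv}{v^{1+2\epsilon}}\int_0^\infty
\frac{d\kappa^2\,\kappa^{-2\epsilon}}{\Gamma(1-\epsilon)}
\Big[\frac{P_\gamma-\epsilon v}{d}-\frac{2\bar v}{d^2}\Big]\nonumber\\
&\times\frac{(1+cd)^{-\epsilon}}{1-\epsilon}\Big[P-\epsilon+\frac\epsilon{1+cd}\Big].
\end{align}
With the measure shown, the $\kappa$ integrals of $(1+cd)^{-\epsilon}/d$ and
$(1+cd)^{-\epsilon}/d^2$ are, up to $O(\epsilon^2)$,
\[
c^{-\epsilon}\Big[\frac{\Gamma(2\epsilon)}{\Gamma(1+\epsilon)}
+\epsilon\,\Li\Big(-\frac1c\Big)\Big],\qquad
\Gamma(1+\epsilon)\big[1-\epsilon\ln c-\epsilon(1+c)\ell\big].
\]
The term with $\epsilon/(1+cd)$ is finite and contributes
$P_\gamma\ell-2\bar v(1-c\ell)$ to the $v$ integrand.

We subtract the convolution of $2P/\epsilon$ with the bare photon distribution.
The remaining poles do not depend on $\mu$ and are removed minimally. The
$\overline{\rm MS}$ scheme of \cite{Cg1} also includes the finite renormalization
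of \cite{MSN}, whose pure singlet part in our normalization is
\[
z_{ps}=4y+2(3-x)X+(2+x)X^2 .
\]
With $r=\ln[\bar v/(z\bar z)]$ the result is
\begin{align}
\Delta f_S={}&z_{ps}+2\int_x^1\frac{dv}v\Big\{PP_\gamma\Big[\frac{\lambda_0^2}2
+\lambda_0r+\frac{r^2}4+\frac{\zeta_2}2+\Li\Big(-\frac1c\Big)\Big]\nonumber\\
&-\Big(\bar vP+\frac{P_\gamma}2\Big)(2\lambda_0+r)
+\big[P_\gamma+2\bar vc+2\bar vP(1+c)\big]\ell-2\bar vz\Big\}.\label{fS}
\end{align}
The integrand has only logarithmic singularities at the end points.

\subsection{The final result}

Let $\Phi=\phi_{2\gamma}+\phi_{1\gamma}+\phi_V+\phi_e-\phi_{\bar e}$, with the
terms given by Eqs.~(\ref{p2g}), (\ref{p1g}), (\ref{pV}), (\ref{pe}) and
(\ref{pp}). By (\ref{decomp}) and (\ref{chi}), the coefficients of $a$ and $a^2$
in $\Delta f_e+\Delta f_{\bar e}$ are
\begin{align}
\Delta f^{(1)}&=f^{(1)}-2\phi_1,\nonumber\\
\Delta f^{(2)}&=(f_e-f_{\bar e})^{(2)}-2\phi_1\otimes(f^{(1)}-\phi_1)-2\Phi+\Delta f_S .
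\label{df2}
\end{align}
Inserting this in (\ref{fact}), we obtain
\begin{align}
\cG^{(1)}&=\Delta f^{(1)}+\Delta c^{(1)},\qquad
\cF_i^{(1)}=\delta_{iT}f^{(1)}+c_i^{(1)},\nonumber\\
\cG^{(2)}&=\Delta f^{(2)}+\Delta c^{(1)}\otimes\Delta f^{(1)}+\tfrac23L\,\Delta c^{(1)}
+\Delta c^{(1)}_\gamma\otimes\Delta f^{(1)}_\gamma+\Delta c^{(2)},\label{res}\\
\cF_i^{(2)}&=\delta_{iT}(f_e+f_{\bar e})^{(2)}+c_i^{(1)}\otimes f^{(1)}
+\tfrac23L\,c_i^{(1)}+c^{(1)}_{i\gamma}\otimes f^{(1)}_\gamma+c_i^{(2)}.\nonumber
\end{align}

For $j=u,\parallel,\perp$, let $I_j^{(n)}$ be the integral of (\ref{xs}) over
$x_m<x\le1$ with the functions of order $n$, divided by its Born value. Then
$\sigma_j^{obs}=\sigma_j^b\,(1+aI_j^{(1)}+a^2I_j^{(2)})$, which is the expansion
(\ref{expansion}). The relative correction to a ratio $\sigma_j/\sigma_k$ is
\begin{equation}\label{delta}
\delta_{j/k}=a\big(I_j^{(1)}-I_k^{(1)}\big)
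+a^2\Big[I_j^{(2)}-I_k^{(2)}-I_k^{(1)}\big(I_j^{(1)}-I_k^{(1)}\big)\Big].
\end{equation}
The corrections to the asymmetries and to the ratio of recoil polarizations
defined in \cite{AAIM} are $\delta_L=\delta_{\parallel/u}$,
$\delta_T=\delta_{\perp/u}$ and $\delta_r=\delta_{\perp/\parallel}$.

\section{Analysis of the results}

\paragraph{First order.} For $x<1$ and $l_x=L-\ln(xy)$, Eq.~(\ref{res}) gives
\[
\cG^{(1)}=\frac{2(1+x^2)l_x-8x^2+6x-5}{2y},\qquad
\cF_T^{(1)}-\frac{\cF_L^{(1)}}2=\frac{2(1+x^2)l_x+1-8x}{2y}.
\]
These are the functions that appear in the inelasticity spectra of \cite{AAIM}.

\paragraph{Soft limit.} For $t,y\to0$ the finite remainder of (\ref{r}) tends to
1, so the flip amplitude is multiplied by $1+a/2$. According to (\ref{flip}),
this is the effect of the Pauli term $-\frac12a_e\hat k\hat e$ with the anomalous
moment $a_e=\alpha/2\pi$, as required by the Low theorem.

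\paragraph{Evolution.} Differentiating (\ref{fS}) gives
\[
\frac{d\Delta f_S}{dL}-2P\otimes\Delta f^{(1)}_\gamma
=2\int_x^1\frac{dv}v\,\big(PP_\gamma r-2\bar vP-P_\gamma\big).
\]
The Mellin moments of the right side are $-2(N+2)(N^3+2N+1)/[N^3(N+1)^3]$. This is
the known two-loop polarized pure singlet splitting function \cite{MvN}.

\paragraph{Axial charge.} The strongest check concerns the non-logarithmic terms.
The integral of (\ref{decomp}) over $0<x\le1$ must equal the axial form factor of
the electron at zero momentum transfer. The integral of $f_e-f_{\bar e}$ is 1,
that of $\phi_1\otimes(f^{(1)}-\phi_1)$ is $-1/4$, and
\begin{align*}
\int(\phi_{2\gamma}+\phi_{1\gamma})\,dx&=\frac{167}{72}-\frac{16}9\zeta_2-\frac43\zeta_3,
&\int\phi_e\,dx&=\frac73\zeta_2-\frac{10}3,\\
\int\phi_{\bar e}\,dx&=-\frac{89}{36}+\frac{41}9\zeta_2-4\zeta_2\ln2-\frac13\zeta_3,
&\int\phi_V\,dx&=4\zeta_2-\frac{115}{18}.
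\end{align*}
The non-singlet axial charge is therefore
\begin{equation}\label{gA}
1-\frac\alpha{2\pi}+\frac{\alpha^2}{\pi^2}
\Big[-\frac{29}{48}+\frac{\pi^2}3-\frac{\pi^2}3\ln2+\frac{\zeta_3}2
+\Big(\frac{115}{36}-\frac{\pi^2}3\Big)\Big].
\end{equation}
The equal-mass limit of the zero-recoil result of \cite{Cz}, for one massive
flavor, has the two-loop coefficient
\[
C_F\Big[C_F\Big(\frac{\pi^2}6-\frac{373}{144}\Big)
+(C_A-2C_F)\Big(\frac{\pi^2}6\ln2-\frac{143}{144}-\frac{\pi^2}{12}-\frac{\zeta_3}4\Big)
+T_F\Big(\frac{115}{36}-\frac{\pi^2}3\Big)\Big].
\]
For $C_F=T_F=1$ and $C_A=0$ it coincides with the bracket in (\ref{gA}). This
tests the two-photon, loop and pair contributions together.

In the integral of (\ref{fS}) over $x$, the terms linear in $P$ drop out under
$z\leftrightarrow\bar z$. The others give
\[
a^2\int_0^1\Delta f_S\,dx=\frac{\alpha^2}{\pi^2}
\Big[-\frac34L-\frac{19}{12}+\frac{2\pi^2}9\Big],
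\]
in agreement with the two-loop singlet axial form factor \cite{Anom}.

\paragraph{Tight cut.} Let $y_m=1-x_m\ll1$ with $u_m\gg m^2$, and keep $\nu$ away
from 1. The difference $\cF_T-\cG$ is of order $y$ up to logarithms, so it affects
the asymmetries only at order $y_m^2$. The common part $F(y)$ of these functions
that is singular at $y=0$ exponentiates. It satisfies $yF=E*F$, and near $y=0$
one has $\cF_L=R_L*F$, where $*$ is the additive convolution in $y$. The
threshold terms of the published functions \cite{FS,MVV} give, with
$L_u=L+\ln y$,
\begin{align*}
E&=a\Big(2L-2\ln y-\frac72\Big)+a^2\Big[\frac23L_u^2-\frac{29}9L_u
+\frac{1355}{216}+\frac53\zeta_2-6\zeta_3\Big],\\
R_L&=2a+a^2\Big[(12-8\zeta_2)\ln y+\frac43L_u-\frac{67}{18}-8\zeta_2+12\zeta_3\Big].
\end{align*}
Put $\beta=2(L-\ln y_m)-7/2$ and $L_m=L+\ln y_m$. The integrals of $F$ up to
$y_m(1-t)$ and up to $y_m$ have the ratio $1+a[\beta\ln(1-t)-\ln^2(1-t)]$ at first
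order. Integrating $E$ and $R_L$ at $y=ty_m$ with this weight, we find the mean
value $\bar y$ and the relative integral $\bar R$ of $\cF_L$:
\begin{align}
\bar y={}&y_m\Big\{a(\beta+2)+a^2\Big[-\beta^2-(6-2\zeta_2)\beta+\frac23L_m^2
-\frac{41}9L_m\nonumber\\
&\qquad\qquad\qquad\qquad-\frac{253}{216}+\frac{17}3\zeta_2-2\zeta_3\Big]\Big\},\nonumber\\
\bar R={}&y_m\Big\{2a+a^2\Big[-2\beta+(12-8\zeta_2)\ln y_m+\frac43L_m
-\frac{379}{18}+12\zeta_3\Big]\Big\}.
\end{align}
Expanding the coefficients in (\ref{xs}) to first order in $y$, we obtain
\begin{align}
\delta_{L,T}&=-\bar y\,\frac{\partial\ln|\sigma^b_{\parallel,\perp}/\sigma^b_u|}{\partial\ln S}
-\bar R\,\frac{\nu^2G_E^2+(\nu^2-1)\tau G_M^2}{(\nu^2-1)G_E^2+(\nu^2+1)\tau G_M^2},
\nonumber\\
\delta_r&=-\bar y\,\frac{2S}{\sqrt{\lambda_M}\;\nu(\nu^2-1)},
\end{align}
with $\nu$ taken at $x=1$. The omitted terms are of order $y_m^2$ up to
logarithms and are contained in (\ref{delta}). The second-order term in $\bar y$
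is roughly $-a\beta$ times the first-order one. This is about $-4\%$ of the
correction for $L=16$ and $y_m=0.1$.

\section{Conclusion}

We have extended the model independent RC to polarized elastic $ep$-scattering in
hadronic variables from the first to the second order in $\alpha$. The result,
Eqs.~(\ref{xs}) and (\ref{df2})--(\ref{delta}), holds for any fixed cut on
inelasticity and contains all logarithmic and constant terms in the electron
mass. The massless coefficient functions and the unpolarized distributions were
taken from the literature. The new part is the two-loop helicity distribution
(\ref{df2}). Its difference from $f_e-f_{\bar e}$ is expressed through
dilogarithms and one-dimensional integrals, and it passes the checks given by the
Low theorem, the evolution equation and the axial charge. This distribution does
not depend on the process, so it can also be used for other reactions with
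longitudinally polarized lepton beams.

\begin{thebibliography}{99}
\bibitem{Jones} M.K. Jones et al., Phys. Rev. Lett. 84 (2000) 1398.
\bibitem{AAIM} A.V. Afanasev, I. Akushevich, A. Ilyichev, N.P. Merenkov,
hep-ph/0105328.
\bibitem{AAM} A. Afanasev, I. Akushevich, N. Merenkov, hep-ph/0102086.
\bibitem{SF} A.V. Afanasev, I. Akushevich, N.P. Merenkov, hep-ph/0009273 and
hep-ph/0111331; A.V. Afanasev, I. Akushevich, G.I. Gakh, N.P. Merenkov,
hep-ph/0105032.
\bibitem{Blu} J. Bl\"umlein, hep-ph/9403342; J. Bl\"umlein, H. Kawamura,
Phys. Lett. B553 (2003) 242.
\bibitem{FG} V.S. Fadin, R.E. Gerasimov, arXiv:1812.10710 and arXiv:2009.12220.
\bibitem{BS} R.-D. Bucoveanu, H. Spiesberger, arXiv:1811.04970 and
arXiv:1903.12229.
\bibitem{McMule} P. Banerjee, T. Engel, A. Signer, Y. Ulrich, SciPost Phys. 9
(2020) 027.
\bibitem{BDN} J. Bl\"umlein, A. De Freitas, W.L. van Neerven, arXiv:1107.4638;
J. Ablinger, J. Bl\"umlein, A. De Freitas, K. Sch\"onwald, Nucl. Phys. B955
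(2020) 115045.
\bibitem{SCET} M. Stahlhofen, arXiv:2508.16964; M. Schnubel, R. Szafron,
arXiv:2509.09618.
\bibitem{FS} S. Frixione, K. Sch\"onwald, arXiv:2608.21181.
\bibitem{Buza} M. Buza, Y. Matiounine, J. Smith, W.L. van Neerven,
hep-ph/9608342; I. Bierenbaum et al., arXiv:2211.15337.
\bibitem{AR} A.I. Akhiezer, M.P. Rekalo, Sov. J. Part. Nucl. 4 (1974) 277;
R.G. Arnold, C.E. Carlson, F. Gross, Phys. Rev. C23 (1981) 363.
\bibitem{BNB} F.A. Berends, W.L. van Neerven, G.J.H. Burgers, Nucl. Phys. B297
(1988) 429.
\bibitem{C2} E.B. Zijlstra, W.L. van Neerven, Nucl. Phys. B383 (1992) 525;
S. Moch, J.A.M. Vermaseren, Nucl. Phys. B573 (2000) 853.
\bibitem{Cg1} E.B. Zijlstra, W.L. van Neerven, Nucl. Phys. B417 (1994) 61 and
errata; A. Vogt, S. Moch, M. Rogal, J.A.M. Vermaseren, arXiv:0807.1238.
\bibitem{CS} J.C. Collins, D.E. Soper, Nucl. Phys. B194 (1982) 445.
\bibitem{LN} T.D. Lee, M. Nauenberg, Phys. Rev. 133 (1964) B1549;
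B. Falk, L.M. Sehgal, Phys. Lett. B325 (1994) 509.
\bibitem{LB} J.D. Bjorken, J.B. Kogut, D.E. Soper, Phys. Rev. D3 (1971) 1382;
G.P. Lepage, S.J. Brodsky, Phys. Rev. D22 (1980) 2157.
\bibitem{HSV} P. Hinderer, M. Schlegel, W. Vogelsang, Phys. Rev. D96 (2017) 014002.
\bibitem{MSN} Y. Matiounine, J. Smith, W.L. van Neerven, hep-ph/9803439.
\bibitem{MvN} R. Mertig, W.L. van Neerven, Z. Phys. C70 (1996) 637;
W. Vogelsang, Phys. Rev. D54 (1996) 2023.
\bibitem{Cz} A. Czarnecki, hep-ph/9603261; A. Czarnecki, K. Melnikov,
hep-ph/9703277.
\bibitem{Anom} W. Bernreuther et al., hep-ph/0504190; M. Fael, F. Lange,
K. Sch\"onwald, M. Steinhauser, arXiv:2302.00693.
\bibitem{MVV} S. Moch, J.A.M. Vermaseren, A. Vogt, hep-ph/0506288;
S. Moch, A. Vogt, arXiv:0902.2342.
\end{thebibliography}

\end{document}
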